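# Sharp stability threshold and flutter of curved collapsible tubes conveying fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the linear stability of clamped collapsible tubes in the geometrically exact model of Gay-Balmaz, Georgievskii and Putkaradze. Their computations for several helices indicated stability up to roughly the velocity at which an effective stiffness vanishes. We prove that the answer depends on the end conditions for the fluid. When the flux or the Bernoulli head is prescribed, there is an explicit critical velocity, which is the same for every length and every shape of the centerline. Below it the tube is stable, and above it the linearized problem is ill-posed. When the velocity is prescribed at both ends, as in those computations, the indicated stability fails. Apart from one degenerate family, helical and circular tubes then have infinitely many growing modes at almost every subcritical velocity. We find their growth rates asymptotically.

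**Keywords:** tubes conveying fluid, collapsible tubes, helical equilibria, energy methods, flutter

## 1. Background of the stability problem for curved tubes conveying fluid

The variational study of tubes conveying fluid goes back to Benjamin [2]. For curved tubes of constant cross-section, Hill and Davis [3] and Misra, Païdoussis and Van [4] found that clamped arcs remain stable once the steady forces caused by the flow are taken into account. Collapsible tubes with a straight centerline behave differently. Jensen and Heil [5] showed, for a channel, that rapid wall oscillations can draw energy from the mean flow through the ends.

Gay-Balmaz and Putkaradze [6] brought three-dimensional motion and a variable cross-section together in a geometrically exact model. It was later extended to expandable walls [7] and to swirling flow [8]. The latter work finds a momentum-like invariant and a critical velocity for straight tubes.

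Our starting point is the work of Gay-Balmaz, Georgievskii and Putkaradze [1]. They reduced the linearization about a helix to fourteen equations with constant coefficients. They then computed the eigenvalues in a bounded region of the complex plane, with the fluid velocity fixed at both ends. In every example the tube appeared stable until approximately a velocity $u_*$ at which a coefficient matrix becomes singular, and unstable soon afterwards. The explanation was left open, as was the treatment of tubes made of joined arcs. We know of no later work that proves a stability criterion for these equilibria.

In this paper we show that the threshold suggested in [1], completed by an axial one, is exact for tubes of arbitrary shape when the ends supply no energy to the disturbance (Theorems 3.1 and 3.3). The end conditions of [1] are not of this kind, and we prove that they lead to flutter at almost every lower velocity (Theorem 4.1). We use the energy–Casimir method [9], a high-frequency test of Lax–Mizohata type [10], and Agmon's method of rays of minimal growth [11].

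## 2. Equations of motion and balance of relative energy

### 2.1 The model

As in [1], $\omega,\gamma$ are the angular and linear velocities of the tube in the body frame, $\Omega,\Gamma$ are the strains, and $u$ is the fluid velocity along $s\in[0,L]$. The undeformed tube has $\Gamma=T:=\mathbf E_1$ and $\Omega=\Omega_0(s)$. We allow any $\Omega_0\in L^\infty(0,L)$, which includes joined arcs. The Lagrangian density is

$$\mathcal L=\tfrac12|\Gamma|\big(\alpha|\gamma|^2+\mathbb I\omega\cdot\omega\big)+\tfrac12\rho Q|\gamma+u\Gamma|^2-W,\qquad Q=A|\Gamma|,$$

with

$$W=\tfrac12|\Gamma|\big(\mathbb J(\Omega-\Omega_0)\cdot(\Omega-\Omega_0)+\lambda|\Gamma-T|^2\big),$$

$$A=A_0-\tfrac12K_\Omega|\Omega-\Omega_0|^2-D_\Gamma\,T\cdot(\Gamma-T)-\tfrac12K_\Gamma|\Gamma-T|^2 .$$

The constants $\alpha,\rho,\lambda,A_0$ are positive, and $\mathbb I,\mathbb J$ are symmetric and positive definite. We assume $K_\Omega,K_\Gamma\ge0$ and $0\le D_\Gamma<A_0$. The last inequality says that stretching increases the enclosed volume. We write

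$$\delta=D_\Gamma/A_0,\qquad b=1-\delta,\qquad M=\rho A_0 .$$

**Flux and head.** The equations of [1] contain the fluid momentum $m=\rho\Gamma\cdot(\gamma+u\Gamma)$ and a multiplier $\mu$. We replace $u$ and $\mu$ by the flux $q=Qu$ and the Bernoulli head $B=mu-\mu$. From now on, partial derivatives of $\mathcal L$ are taken at fixed $q$, so that $m=\mathcal L_q$. By the chain rule, the stresses of [1] become

$$n_\Omega=\mathcal L_\Omega+BQ_\Omega,\qquad n_\Gamma=\mathcal L_\Gamma+BQ_\Gamma ,$$

and the equations of motion read

$$\begin{aligned}
&(\partial_t+\omega\times)\mathcal L_\omega+\gamma\times\mathcal L_\gamma+(\partial_s+\Omega\times)n_\Omega+\Gamma\times n_\Gamma=0,\\
&(\partial_t+\omega\times)\mathcal L_\gamma+(\partial_s+\Omega\times)n_\Gamma=0,\\
&m_t+B_s=0,\qquad Q_t+q_s=0,\\
&\Omega_t=\omega_s+\Omega\times\omega,\qquad \Gamma_t+\omega\times\Gamma=\gamma_s+\Omega\times\gamma .
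\end{aligned}\tag{1}$$

The tube is always clamped, so $\omega=\gamma=0$ at $s=0,L$.

### 2.2 Equilibrium and critical velocity

For $u_0>0$ put

$$q_0=A_0u_0,\qquad B_0=\rho u_0^2\Big(\frac12-\frac1b\Big),\qquad V=W-|\Gamma|\,\Phi(A),\qquad \Phi(A)=\frac{\rho q_0^2}{2A}+B_0A .$$

For a tube at rest with $q=q_0$ and $B=B_0$, the stresses are $-V_\Omega$ and $-V_\Gamma$. Write $\Omega=\Omega_0+\Omega_1$ and $\Gamma=T+\Gamma_1$, with $\Gamma_1=\Gamma_\parallel T+\Gamma_\perp$ and $\Gamma_\perp\cdot T=0$. At $A_0$ we have

$$\Phi=-\rho u_0^2D_\Gamma/b,\qquad \Phi'=-\rho u_0^2/b,\qquad \Phi''=\rho u_0^2/A_0 .$$

Since $|\Gamma|=1+\Gamma_\parallel+\frac12|\Gamma_\perp|^2+\dots$, the linear terms of $V$ cancel, and

$$V=V_0+\tfrac12\big(\widetilde{\mathbb J}\Omega_1\cdot\Omega_1+S_\perp|\Gamma_\perp|^2+S_\parallel\Gamma_\parallel^2\big)+O\big(|\Omega_1|^3+|\Gamma_1|^3\big),\tag{2}$$

where

$$\widetilde{\mathbb J}=\mathbb J-\frac{\rho u_0^2}{b}K_\Omega\,\mathrm{Id},\qquad S_\perp=\lambda-\frac{\rho u_0^2}{b}(K_\Gamma-D_\Gamma),\qquad S_\parallel=\lambda-\frac{\rho u_0^2}{b}\big(K_\Gamma+(2+b\delta)D_\Gamma\big).$$

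Hence the undeformed tube with $q=q_0$ and $B=B_0$ is an equilibrium, whatever its shape. It has $\mu_0=\rho u_0^2(\frac12+\frac1b)$, so for constant $\Omega_0$ it is the helical equilibrium of [1].

Since $S_\perp\ge S_\parallel$, the quadratic form in (2) is positive definite exactly when $u_0<u_c$, where

$$\boxed{\;u_c^2=\frac b\rho\,\min\Big\{\frac{J_{\min}}{K_\Omega},\ \frac{\lambda}{K_\Gamma+(2+b\delta)D_\Gamma}\Big\}.\;}\tag{3}$$

Here $J_{\min}$ is the least eigenvalue of $\mathbb J$, and a zero denominator gives $+\infty$. The first entry corresponds to the velocity $u_*$ of [1].

### 2.3 Relative energy and end conditions

Multiply the first two equations of (1) by $\omega$ and $\gamma$, and the equation for $m$ by $q$. Using the remaining equations, we find that the sum of the kinetic energy density and $W$ has flux $\omega\cdot n_\Omega+\gamma\cdot n_\Gamma+qB$. Now subtract $q_0m+B_0Q+V_0$ from this density and complete the square. The result is

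$$\mathcal E=\tfrac12|\Gamma|\big(\alpha|\gamma|^2+\mathbb I\omega\cdot\omega\big)+\tfrac12\rho Q\Big|\gamma+\frac{q-q_0}{Q}\Gamma\Big|^2+V-V_0 .$$

The fluxes of $m$ and $Q$ are $B$ and $q$, so

$$\frac{d}{dt}\int_0^L\mathcal E\,ds=-\big[(q-q_0)(B-B_0)\big]_0^L.\tag{4}$$

We call the ends **passive** if, at each of them, one of the following holds:

- the flux is prescribed, $q=q_0$;
- $B-B_0=-r_0(q-q_0)$ at $s=0$, or $B-B_0=r_L(q-q_0)$ at $s=L$, with a resistance $r_0\ge0$ or $r_L\ge0$.

Zero resistance means that the head is prescribed. For passive ends the right side of (4) is nonpositive.

### 2.4 Linearization

Let $\theta$ and $x=vT+w$, with $w\cdot T=0$, be the infinitesimal rotation and displacement in the body frame. Put $D=\partial_s+\Omega_0\times$ and $k=\Omega_0\times T$. Then

$$\omega_1=\theta_t,\quad\gamma_1=x_t,\quad\Omega_1=D\theta,\quad\Gamma_1=Dx+T\times\theta,\quad\Gamma_\parallel=v_s-k\cdot w .$$

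Conservation of volume lets us introduce $\xi$ with $q_1=A_0\xi_t$ and $\xi_s=-b\Gamma_\parallel$. Set $P=A_0B_1$ and

$$n=S_\perp\Gamma_\perp+\big(S_\parallel\Gamma_\parallel-bP-Mu_0(1+\delta)\xi_t\big)T .$$

The linearized stresses are $-\widetilde{\mathbb J}\Omega_1$ and $Mu_0x_t-n$, and (1) gives

$$\begin{aligned}
&\mathbb I\theta_{tt}=D(\widetilde{\mathbb J}D\theta)+S_\perp T\times\Gamma_\perp,\\
&(\alpha+M)x_{tt}+M\xi_{tt}T+2Mu_0Dx_t=Dn,\\
&M\partial_t\big(v_t+\xi_t+u_0(1+\delta)\Gamma_\parallel\big)+P_s=0,\qquad \xi_s=-b\Gamma_\parallel .
\end{aligned}\tag{5}$$

For constant $\Omega_0$, this is the linear system of [1] in new variables. The perturbation of the fluid velocity is

$$u_1=\xi_t-bu_0\Gamma_\parallel .\tag{6}$$

Thus fixing the velocity at an end is not the same as fixing the flux.

It will be convenient to use

$$M_\perp=\alpha+M,\quad G_\perp=Mu_0,\quad M_\parallel=\alpha+M\delta^2,\quad G_\parallel=Mu_0\delta^2,\quad c=\xi+bv .$$

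Note that $c_s=b\,k\cdot w$. We call $\sigma$ an *eigenvalue* if (5), with the end conditions, has a nonzero solution proportional to $e^{\sigma t}$.

## 3. Stability analysis for tubes of arbitrary shape

### 3.1 Weak form

Let $\mathcal V_{\max}$ be the space of $z=(\theta,x,\xi)\in H_0^1\times H_0^1\times H^1$ with $\xi_s=-b\Gamma_\parallel$. Let $\mathcal V_0$ be the subspace on which $\xi(0)=\xi(L)=0$. For passive ends, let $\mathcal V$ be the subspace on which $\xi=0$ at each end with prescribed flux. If there are two such ends, this restricts us to disturbances with the same enclosed volume, which is then conserved.

We write $\|\cdot\|$ for the $L^2$ norm, and $\mathcal H,\mathcal H_0$ for the $L^2$ closures of $\mathcal V,\mathcal V_0$. Since $c_s=b\,k\cdot w$,

$$\|c\|_{H^1}\le C\|z\|\quad\text{on }\mathcal V_{\max}.\tag{7}$$

Testing (5) with $z^*\in\mathcal V$ eliminates $P$ and gives

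$$\mathsf M(z_{tt},z^*)+(\mathsf G+\mathsf R)(z_t,z^*)+\mathsf K(z,z^*)=0,\tag{8}$$

where

$$\begin{aligned}
\mathsf M(z,z^*)&=\int\mathbb I\theta\cdot\theta^*+\alpha\,x\cdot x^*+M(x+\xi T)\cdot(x^*+\xi^*T),\\
\mathsf G(z,z^*)&=Mu_0\int Dx\cdot x^*-x\cdot Dx^*+(1+\delta)(\Gamma_\parallel\xi^*-\xi\Gamma_\parallel^*),\\
\mathsf K(z,z^*)&=\int\widetilde{\mathbb J}\Omega_1\cdot\Omega_1^*+S_\perp\Gamma_\perp\cdot\Gamma_\perp^*+S_\parallel\Gamma_\parallel\Gamma_\parallel^* .
\end{aligned}$$

The form $\mathsf R$ is the sum of $A_0^2r_j\xi(j)\xi^*(j)$ over the ends $j\in\{0,L\}$ at which a resistance is given. All forms are extended sesquilinearly to complex functions.

The form $\mathsf M$ is equivalent to the $L^2$ product, $\mathsf G$ is skew, and $\mathsf R\ge0$. At the ends $\xi=c$. Hence (7) and integration by parts show that $\mathsf G$ and $\mathsf R$ are bounded by $C\|z\|\,\|z^*\|_{H^1}$. We put

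$$\mathsf P_\sigma=\sigma^2\mathsf M+\sigma(\mathsf G+\mathsf R)+\mathsf K,\qquad\|z\|_\sigma=\|z\|_{H^1}+|\sigma|\,\|z\| .$$

A *finite-energy solution* has $z$ locally bounded in $\mathcal V$ and $z_t$ locally bounded in $L^2$, and satisfies (8) in the sense of distributions in $t$. For any other end conditions on the fluid, we require at least that $z$ be locally bounded in $\mathcal V_{\max}$, that $z_t$ be locally bounded in $L^2$, and that (8) hold for $z^*\in\mathcal V_0$.

### 3.2 Stability below the critical velocity

**Theorem 3.1 (Stability for passive ends).** *Let the ends be passive and let $u_0<u_c$. There are constants $C,\varrho>0$, independent of $L$ and $\Omega_0$, with the following properties.*

*(a) For all data $(z,z_t)(0)\in\mathcal V\times\mathcal H$, equation (8) has a unique finite-energy solution, and*

$$\|(\omega_1,\gamma_1,q_1,\Omega_1,\Gamma_1)(t)\|\le C\|(\omega_1,\gamma_1,q_1,\Omega_1,\Gamma_1)(0)\|\qquad(t\ge0).$$

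*In particular, no eigenvalue has positive real part.*

*(b) The same bound holds for $(\omega,\gamma,q-q_0,\Omega-\Omega_0,\Gamma-T)$ along any solution of the nonlinear system (1) for which these variables and $B$ are Lipschitz, for as long as $|\Omega-\Omega_0|+|\Gamma-T|\le\varrho$ everywhere.*

*Proof.* By (3), $\mathsf K(z,z)$ is equivalent to $\|\Omega_1\|^2+\|\Gamma_1\|^2$. Hence $\mathsf K+\sigma^2\mathsf M$ is coercive on $\mathcal V$ for $\sigma>0$, and $\mathsf P_\sigma$ is invertible by the Lax–Milgram lemma.

Give $\mathcal V\times\mathcal H$ the inner product $(\mathsf K+\mathsf M)\oplus\mathsf M$. The operator defining the first-order form of (8), minus $\frac12$, is then dissipative. By the Lumer–Phillips theorem, this operator generates a semigroup. For data in its domain, taking $z^*=z_t$ gives

$$\frac d{dt}\big(\mathsf M(z_t,z_t)+\mathsf K(z,z)\big)=-2\mathsf R(z_t,z_t)\le0 .$$

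The bound follows, and it extends to all data by density. For uniqueness, apply the same identity to the time integral of a solution with zero data.

For (b), expansion (2) shows that, for small $\varrho$, the density $\mathcal E$ is pointwise equivalent to the squared length of the listed variables. Now use (4). In both parts the equivalences are pointwise and do not involve $L$ or $\Omega_0$. ∎

### 3.3 Loss of stability above the critical velocity

We first construct approximate solutions of the adjoint problem that do not depend on the end conditions for the fluid.

**Lemma 3.2.** *Let $u_0>u_c$. For all large real $\sigma$ there is a nonzero $z^\sigma\in\mathcal V_0$ with $\|z^\sigma\|_\sigma\le C\sigma\|z^\sigma\|$ and*

$$|\mathsf P_\sigma(z,z^\sigma)|\le C\sigma^{3/4}\|z\|_\sigma\|z^\sigma\|\qquad\text{for all }z\in\mathcal V_{\max}.$$

*Proof.* By (3), at least one of two cases occurs.

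1. $\widetilde{\mathbb J}a=S_*\mathbb Ia$ for some $a\ne0$ and $S_*<0$. Put $M_*=1$ and $G_*=0$.
2. $S_\parallel<0$. Put $(M_*,G_*,S_*)=(M_\parallel,G_\parallel,S_\parallel)$.

Let $f_0$ solve $M_*f_0-2G_*f_0'-S_*f_0''=0$ with $f_0(0)=0$ and $f_0'(0)=1$. If $G_*=0$, this is a sine. If $G_*>0$, it decays exponentially at $-\infty$. Choose a smooth cutoff $\chi$ equal to $1$ on $[0,\frac12]$ and vanishing near $[1,\infty)$, and set

$$f(s)=\chi\big(\sqrt\sigma(L-s)\big)\,f_0\big(\sigma(s-L)\big).$$

For the sine, $\|f\|^2$ is of order $\sigma^{-1/2}$, and the cutoff leaves a residual of size $\sigma^{3/2}$ on an interval of length $\sigma^{-1/2}$. For the decaying profile, $\|f\|^2$ is of order $\sigma^{-1}$ and the residual is exponentially small. In both cases $f\in H_0^1$ and

$$\|f_s\|\le C\sigma\|f\|,\qquad\|f\|_{L^1}\le C\sigma^{-1/4}\|f\|,\qquad\|\mathcal Nf\|\le C\sigma^{3/2}\|f\|,$$

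where $\mathcal Nf=\sigma^2M_*f-2\sigma G_*f_s-S_*f_{ss}$.

In case 1 take $z^\sigma=(fa,0,0)$. Integration by parts gives

$$\mathsf P_\sigma(z,z^\sigma)=\int(\mathbb Ia\cdot\theta)\,\mathcal Nf+O(\|z\|_\sigma\|f\|).$$

In case 2 take $z^\sigma=(0,fT,-bf)$. Then

$$\mathsf M(z,z^\sigma)=\int(M_\parallel v+M\delta c)f,\qquad\mathsf G(z,z^\sigma)=2G_\parallel\int\Gamma_\parallel f,\qquad \mathsf R(z,z^\sigma)=0,$$

so that

$$\mathsf P_\sigma(z,z^\sigma)=\int v\,\mathcal Nf+\sigma^2M\delta\int cf+O(\|z\|_\sigma\|f\|).$$

The terms containing $\mathcal Nf$ are $O(\sigma^{1/2}\|z\|_\sigma\|f\|)$. By (7), the term containing $c$ is at most $C\sigma\|z\|_\sigma\|f\|_{L^1}$. ∎

**Theorem 3.3 (Sharpness of the critical velocity).** *Let $u_0>u_c$.*

*(a) Whatever the end conditions for the fluid, there is a residual set of $z_1\in\mathcal H_0$ for which the data $z(0)=0$, $z_t(0)=z_1$ admit no finite-energy solution on any time interval.*

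*(b) Suppose that the ends are passive, $S_\parallel>0$ and $\det\widetilde{\mathbb J}\ne0$. Then every sector $|\arg\sigma|<\vartheta$ contains an unbounded sequence of eigenvalues.*

*Proof.* (a) Suppose that a solution exists on $[0,t_1]$, and let $\hat z=\int_0^\infty e^{-\sigma t}\chi(t/t_1)z\,dt$. Since $z(0)=0$, we have $\|\hat z\|_\sigma\le C/\sigma$. Testing (8) with $e^{-\sigma t}\chi(t/t_1)z^\sigma$ gives

$$\mathsf P_\sigma(\hat z,z^\sigma)=\mathsf M(z_1,z^\sigma)+O(\sigma e^{-\sigma t_1/2})\|z^\sigma\| .$$

By Lemma 3.2, the numbers $\sigma^{1/4}\mathsf M(z_1,z^\sigma)/\|z^\sigma\|$ remain bounded as $\sigma\to\infty$. As functionals of $z_1\in\mathcal H_0$, however, they have norms at least $C^{-1}\sigma^{1/4}$. By the Banach–Steinhaus theorem, they are unbounded for a residual set of $z_1$.

(b) Suppose that the eigenvalues in some such sector form a bounded set. Appendix A shows that, for large real $\sigma$ and every $z^*\in\mathcal H$, the equation $\mathsf P_\sigma(z,\cdot)=\mathsf M(z^*,\cdot)$ then has a solution with

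$$\|z\|_\sigma\le C|\sigma|^{-1}\|z^*\| .\tag{9}$$

Take $z^*=z^\sigma$. Lemma 3.2 gives

$$\mathsf M(z^\sigma,z^\sigma)=\mathsf P_\sigma(z,z^\sigma)\le C\sigma^{-1/4}\|z^\sigma\|^2,$$

which is impossible for large $\sigma$. ∎

**Remark 3.4 (On comparison with earlier results).** Part (b) applies just above $u_c$ whenever the first entry in (3) is the smaller one. For passive ends, the loss of stability therefore occurs exactly at $u_*$ in that case, and the growth rates are unbounded immediately afterwards. For a constant cross-section $u_c=\infty$, in agreement with the findings of [3, 4].

## 4. Flutter of helical tubes with the velocity prescribed at both ends

We now take the end conditions of [1], namely $u_1=0$ at $s=0,L$. Let $\Omega_0$ be constant. The centerline then has curvature $\kappa=|k|$ and torsion $\tau=\Omega_0\cdot T$.

**Theorem 4.1 (Flutter at almost every velocity).** *Let $\kappa>0$, and suppose that $D_\Gamma>0$ or $\cos\tau L\ne0$. For almost every $u_0\in(0,u_c)$, there are $\zeta_0>0$ and a sequence of eigenvalues with*

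$$\operatorname{Im}\sigma\to\infty,\qquad\operatorname{Re}\sigma\sim\zeta_0\,(\operatorname{Im}\sigma)^{-1/2}.$$

*The velocities for which a growing mode exists contain an open subset of $(0,u_c)$ of full measure.*

The proof occupies Sections 4.1–4.4. We separate four families of modes at high frequency, select frequencies at which two of them resonate, and compute the limit of the boundary determinant there.

### 4.1 The eigenvalue problem

Let $\nabla=\partial_s+\tau T\times$ act on vectors normal to $T$. Then $\Gamma_\perp=\nabla w+vk+T\times\theta$. Define $y$ by

$$M_\perp\sigma^2y=bP+Mu_0(1+\delta)\sigma\xi .$$

We project the second equation of (5) along and across $T$, and use the third to remove $P_s$ from the axial part. This gives

$$\begin{aligned}
&\sigma^2M_\perp(w+yk)+2\sigma G_\perp(\nabla w+vk)=S_\perp\nabla\Gamma_\perp+S_\parallel\Gamma_\parallel k,\\
&\sigma^2(M_\parallel v+M\delta c)+2\sigma G_\parallel\Gamma_\parallel=S_\parallel\Gamma_\parallel'-S_\perp k\cdot\Gamma_\perp,\\
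&c'=b\,k\cdot w,\qquad M_\perp y'=-bM\big(\delta v+c+2u_0(1+\delta)\Gamma_\parallel/\sigma\big),
\end{aligned}$$

together with the equation for $\theta$. Set $\beta=M\delta/M_\parallel$ and

$$\tilde w=w+yk,\quad g=\nabla w/\sigma,\quad\tilde v=v+\beta c,\quad j=v'/\sigma,\quad\Theta=D\theta/\sigma .$$

The vector $Y=(\tilde w,g;\ \tilde v,j;\ \theta,\Theta;\ c,y)\in\mathbb C^{14}$ has transverse, axial, rotational and slow parts, in that order. It satisfies

$$\begin{aligned}
\nabla\tilde w&=\sigma g+\nabla(yk),\\
S_\perp\nabla g&=\sigma(M_\perp\tilde w+2G_\perp g)+\big(2G_\perp v-(S_\perp+S_\parallel)j\big)k-S_\perp T\times\Theta+\dots,\\
\tilde v'&=\sigma j+\beta b\,k\cdot w,\\
S_\parallel j'&=\sigma(M_\parallel\tilde v+2G_\parallel j)-2G_\parallel k\cdot w+(S_\perp+S_\parallel)k\cdot g+\dots,\\
D\theta&=\sigma\Theta,\qquad D(\widetilde{\mathbb J}\Theta)=\sigma\mathbb I\theta-S_\perp T\times g+\dots,\\
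c'&=b\,k\cdot\tilde w-b\kappa^2y,\\
M_\perp y'&=-bM\big(\alpha c/M_\parallel+\delta\tilde v+2u_0(1+\delta)j\big)+\dots .
\end{aligned}\tag{10}$$

The dots stand for $\sigma^{-1}$ times linear functions of $Y$ that do not depend on $\sigma$. Thus

$$Y'=(\sigma\mathcal A_1+\mathcal A_0+\sigma^{-1}\mathcal A_{-1})Y$$

with constant matrices. The matrix $\mathcal A_1$ is block diagonal with respect to the four parts, and $\mathcal A_0$ does not couple the axial and rotational parts.

By (6), the conditions at each end are equivalent to

$$\theta=0,\qquad c=bu_0j,\qquad\tilde w=yk,\qquad\tilde v-\beta_1j=0,\qquad\text{where }\beta_1=bu_0\beta .\tag{11}$$

### 4.2 Separation of the modes

We first solve the four systems given by the diagonal blocks of $\sigma\mathcal A_1+\mathcal A_0$.

**Transverse and axial waves.** Define

$$d_\perp=\frac{\sqrt{G_\perp^2+M_\perp S_\perp}}{S_\perp},\qquad p_{1,2}=\frac{G_\perp}{S_\perp}\mp d_\perp .$$

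Define $d_\parallel$ and $p_{3,4}$ in the same way with the subscript $\parallel$. The transverse solutions are sums of

$$\tilde w_i=e^{\sigma p_is}\mathcal R_sX_i,\qquad g_i=p_i\tilde w_i\qquad(i=1,2),$$

where $X_i\in\mathbb C^2$ and $\mathcal R_s$ is the rotation through $-\tau s$ about $T$. If $\beta_1p_{3,4}\neq1$, the axial solutions can be parametrized by

$$\tilde v-\beta_1j=\sum_{i=3,4}U_ie^{\sigma p_is},\qquad j=\sum_{i=3,4}\frac{p_iU_i}{1-\beta_1p_i}e^{\sigma p_is}.$$

We put

$$h_*=\frac{p_4}{1-\beta_1p_4}-\frac{p_3}{1-\beta_1p_3}=\frac{2d_\parallel}{(1-\beta_1p_3)(1-\beta_1p_4)}\ne0 .$$

**Slow modes.** These satisfy $c''=\varkappa^2c$ and $y=-c'/(b\kappa^2)$, with $\varkappa=b\kappa\sqrt{M\alpha/(M_\perp M_\parallel)}$. A solution with end values $c_0,c_L$ therefore has

$$y_0=\frac{\varkappa\,(c_0\cosh\varkappa L-c_L)}{b\kappa^2\sinh\varkappa L},\qquad y_L=\frac{\varkappa\,(c_0-c_L\cosh\varkappa L)}{b\kappa^2\sinh\varkappa L}.\tag{12}$$

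**Rotational waves.** For $D\theta=\sigma\Theta$ and $D(\widetilde{\mathbb J}\Theta)=\sigma\mathbb I\theta$, put $\mathcal Q=\mathbb I\theta\cdot\bar\theta+\widetilde{\mathbb J}\Theta\cdot\bar\Theta$. Differentiation gives

$$|\mathcal Q'|\le C(1+|\operatorname{Re}\sigma|)\,\mathcal Q,\qquad\operatorname{Re}\,(\widetilde{\mathbb J}\Theta\cdot\bar\theta)'=(\operatorname{Re}\sigma)\,\mathcal Q .$$

The first relation bounds the fundamental matrix and its inverse uniformly for $|\operatorname{Re}\sigma|\le1$. Integrating the second, we see that the map $\mathcal M_\sigma:(\theta,\Theta)(0)\mapsto(\theta(0),\theta(L))$ satisfies

$$\|\mathcal M_\sigma^{-1}\|\le C/\operatorname{Re}\sigma\qquad(0<\operatorname{Re}\sigma\le1).\tag{13}$$

**Block diagonalization.** Divide the variables into three groups: transverse, axial together with rotational, and slow. The eigenvalues of $\mathcal A_1$ on these groups are, respectively,

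- $p_1$ and $p_2$;
- $p_3,p_4$ and the roots of $\det(\mathbb I-p^2\widetilde{\mathbb J})=0$;
- zero.

These three sets are disjoint for small $u_0>0$. Indeed, $p_{1,2}\ne p_{3,4}$ at $u_0=0$ because $M_\perp>M_\parallel$. Also, $p_{1,2}^2$ vary at first order in $u_0$, whereas the eigenvalues of $\widetilde{\mathbb J}^{-1}\mathbb I$ vary by $O(u_0^2)$. By analyticity, the sets are disjoint, and $\beta_1p_{3,4}\ne1$, outside a discrete subset of $(0,u_c)$. We exclude that subset.

Analytic perturbation theory [12, §II.4] now provides a matrix $\mathcal T=\mathrm{Id}+\sigma^{-1}\mathcal T_1+O(\sigma^{-2})$, analytic for large $|\sigma|$, such that $Y=\mathcal TZ$ decouples the three groups exactly. We may take $\mathcal T_1$ to be off-diagonal. The equations for $Z$ differ from the four systems just solved by $O(\sigma^{-1})$.

Let $Z^0$ be the solution of those four systems with $Z^0(0)=Z(0)$. Their fundamental matrices are bounded for $|\operatorname{Re}\sigma|\le1$. Duhamel's formula therefore gives $Z=Z^0+O(\sigma^{-1})|Z(0)|$ within each group, and hence

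$$Y=Z^0+O(\sigma^{-1})|Z(0)| .\tag{14}$$

**The axial response to a transverse wave.** We need one term beyond (14). The off-diagonal part of $\mathcal A_0+\mathcal A_1\mathcal T_1-\mathcal T_1\mathcal A_1$ vanishes. By (10), the axial part of $\mathcal T_1$ applied to a transverse vector $(X,pX)$, with $p=p_1$ or $p_2$, is thus $(k\cdot X)(v_1,j_1)$, where

$$j_1-pv_1=-\beta b,\qquad M_\parallel v_1+(2G_\parallel-pS_\parallel)j_1=2G_\parallel-(S_\perp+S_\parallel)p .$$

Put $h(p)=v_1-\beta_1j_1$, and let $Z_{\rm o}$ denote the non-transverse part of $Z(0)$. Then

$$\tilde v-\beta_1j=\sum_{i=3,4}U_ie^{\sigma p_is}+\frac1\sigma\sum_{i=1,2}h(p_i)\,k\cdot\tilde w_i+O(\sigma^{-2})|Z(0)|+O(\sigma^{-1})|Z_{\rm o}| .\tag{15}$$

At $u_0=0$ one finds $h(p)=\lambda p(2+\beta b)/\big(M(1-\delta^2)\big)$. Hence $h:=h(p_2)-h(p_1)$, which is a quotient of analytic functions of $u_0$, is nonzero outside another discrete set. We exclude this set as well.

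### 4.3 Choice of resonant frequencies

Define

$$\varpi_N=\frac{2\pi N}{d_\perp L},\qquad\eta=\frac{d_\parallel}{d_\perp},\qquad\nu_1=\frac{G_\perp}{S_\perp d_\perp},\qquad\nu_2=\frac{G_\parallel}{S_\parallel d_\perp}.$$

Then

$$e^{i\varpi_Np_{1,2}L}=e^{2\pi iN\nu_1},\qquad e^{i\varpi_Np_{3,4}L}=e^{2\pi iN(\nu_2\mp\eta)} .$$

The transverse waves resonate at every $\varpi_N$. The axial waves nearly resonate there when $\langle N\eta\rangle$, the distance from $N\eta$ to the nearest integer, is small.

**Lemma 4.2.** *Let $\eta$ and $\nu=(\nu_1,\dots,\nu_d)$ be real analytic on an interval. Suppose that no nontrivial integer combination of $\eta,\nu_1,\dots,\nu_d$ is constant. For almost every value of the argument, each point of $\mathbb R^d/\mathbb Z^d$ is the limit of $N\nu$ along some sequence of integers $N\to\infty$ with $\langle N\eta\rangle\le N^{-2/3}$.*

The proof is in Appendix B. To check the hypothesis, note that on $(-u_c,u_c)$ the function $\eta$ is even in $u_0$, while $\nu_1$ and $\nu_2$ are odd.

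- If $\delta>0$, the ratio $\nu_2/\nu_1=\delta^2S_\perp/S_\parallel$ is not constant. Nor is $\eta$, since $\eta^2$ is a rational function of $u_0$ with a pole where $S_\parallel=0$. The lemma applies with $d=2$.
- If $\delta=0$, then $\nu_2=0$ and $S_\perp=S_\parallel=:S$. Neither $\nu_1$ nor $\eta^{-2}=M_\perp/\alpha+M^2u_0^2/(\alpha S)$ is constant. The lemma applies with $d=1$.

Fix a velocity for which the conclusion of the lemma holds. For any angles $\phi,\psi$, with $\psi=0$ if $\delta=0$, we obtain a sequence along which

$$e^{2\pi iN\nu_1}\to e^{i\phi},\qquad e^{2\pi iN\nu_2}\to e^{i\psi},\qquad\langle N\eta\rangle=o(\epsilon),\qquad\text{where }\epsilon:=\varpi_N^{-1/2}.$$

### 4.4 Limit of the boundary determinant

Let $\sigma=i\varpi_N+\epsilon\zeta$, with $\zeta$ in a compact subset of $\operatorname{Re}\zeta>0$. Then $\sigma^{-1}=-i\epsilon^2(1+o(1))$, and

$$e^{\sigma p_iL}=e^{2\pi iN\nu}\big(1+\epsilon\zeta p_iL+o(\epsilon)\big),$$

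with $\nu=\nu_1$ for $i=1,2$ and $\nu=\nu_2$ for $i=3,4$.

We parametrize $Z^0$ by fourteen new unknowns $(X,X',U,U',c_0,c_L,R)$. For the waves, set

$$X_2=X,\quad X_1=-X+\epsilon X',\qquad U_4=\epsilon U,\quad U_3=-\epsilon U+\epsilon^2U' .$$

Give the slow part the end values $c(0)=\epsilon c_0$ and $c(L)=\epsilon c_L$. Give the rotational part the initial value $\epsilon^{1/2}R$.

Now insert (14) and (15) into the four conditions (11), and scale them as follows.

1. Multiply the conditions on $\theta$ by $\epsilon^{-1/2}\mathcal M_\sigma^{-1}$. By (13) and (14), they become $R+O(\epsilon^{1/2})=0$.
2. Divide the conditions $c=bu_0j$ and $\tilde w=yk$ by $\epsilon$. The error from (14) becomes $O(\epsilon)$.
3. Divide the conditions $\tilde v-\beta_1j=0$ by $\epsilon^2$. Since $|Z_{\rm o}|=O(\epsilon^{1/2})$, the error from (15) becomes $O(\epsilon^{1/2})$.

The resulting $14\times14$ matrix is analytic in $\zeta$. With $\mathcal R=\mathcal R_L$, it converges locally uniformly to the matrix of the system

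$$\begin{aligned}
&R=0,\qquad c_0=bu_0h_*U,&\quad&c_L=bu_0h_*e^{i\psi}U,\\
&X'=y_0k,&&e^{i\phi}\mathcal R\,(X'+2d_\perp L\zeta X)=y_Lk,\\
&U'=ih\,k\cdot X,&&e^{i\psi}(U'+2d_\parallel L\zeta U)=ih\,e^{i\phi}\,k\cdot\mathcal RX,
\end{aligned}$$

where $y_0,y_L$ are given by (12). Eliminating $R,c_0,c_L,X',U'$ leaves three equations:

$$\begin{aligned}
2d_\parallel L\zeta\,U&=ih\,k\cdot\big(e^{i(\phi-\psi)}\mathcal R-\mathrm{Id}\big)X,\\
2d_\perp L\zeta\,X&=\frac{u_0h_*\varkappa\,U}{\kappa^2\sinh\varkappa L}\Big[(1-e^{i\psi}\cosh\varkappa L)\,e^{-i\phi}\mathcal R^{-1}k-(\cosh\varkappa L-e^{i\psi})\,k\Big].
\end{aligned}$$

Since $k\cdot\mathcal R^{\pm1}k=\kappa^2\cos\tau L$, applying $k\cdot(e^{i(\phi-\psi)}\mathcal R-\mathrm{Id})$ to the square bracket gives $-2i\kappa^2F(\phi,\psi)$, where

$$F(\phi,\psi)=\sin\psi+\cos\tau L\,\big(\cosh\varkappa L\,\sin(\phi-\psi)-\sin\phi\big).$$

The limiting determinant is therefore a nonzero constant times

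$$\zeta\big(\zeta^2-\Xi\,F(\phi,\psi)\big),\qquad\Xi=\frac{u_0\,h\,h_*\,\varkappa}{2d_\perp d_\parallel L^2\sinh\varkappa L}\in\mathbb R\setminus\{0\}.\tag{16}$$

The function $F$ is odd. If $\delta>0$, both angles are free, and $F(\psi,\psi)=(1-\cos\tau L)\sin\psi$ and $F(\phi,0)=\cos\tau L\,(\cosh\varkappa L-1)\sin\phi$ cannot both vanish identically. If $\delta=0$, then $F(\phi,0)$ does not vanish identically, because $\cos\tau L\ne0$. In either case we can choose the angles so that $\Xi F>0$.

Put $\zeta_0=\sqrt{\Xi F}$. By Hurwitz's theorem, for all large $N$ in our sequence there is an eigenvalue

$$\sigma_N=i\varpi_N+\varpi_N^{-1/2}\big(\zeta_0+o(1)\big).$$

Each such eigenvalue is an isolated zero of the boundary determinant of (10)–(11). That determinant is analytic in $\sigma\neq0$ and continuous in $u_0$, so a zero with positive real part persists for nearby velocities. This completes the proof of Theorem 4.1. ∎

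**Remark 4.3 (On the growth rates).** For $D_\Gamma=0$ we have $h(p)=2Sp/(Sp^2-\alpha)$ and $h_*=2d_\parallel$. Formula (16) then reduces to

$$\zeta_0^2=\frac{4S^2u_0\,\varkappa\tanh(\varkappa L/2)\,\cos\tau L}{ML^2\,(S-4\alpha u_0^2)}\,\sin\phi .$$

**Remark 4.4 (On the computations in [1]).** Every curved example in [1] has $\cos\tau L\ne0$, so Theorem 4.1 applies to all of them. The growing modes constructed here have high frequency and need not lie in the region searched in [1]. Our result therefore does not contradict the eigenvalues computed there, but it disproves the inference that the tube is stable for $u_0<u_*$.

The mechanism can be read from (6). At fixed velocity, an axial wave modulates the flux through the ends. In a curved tube this produces a transverse displacement of the same order as the wave, while the effect of transverse waves on axial ones is only of order $\sigma^{-1}$. The growth rate is the geometric mean of these two couplings.

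## 5. Conclusions and further studies

For passive ends, the velocity (3) separates stability from ill-posedness for every clamped tube in this model, regardless of its length, curvature and torsion. With the velocity fixed at both ends, Theorems 3.3(a) and 4.1 show that a helical tube is unstable at almost every flow speed. The degenerate case $D_\Gamma=0$, $\cos\tau L=0$ is not covered below $u_c$, since the leading coupling in (16) then vanishes.

Several other questions remain. We have not treated the single velocity $u_0=u_c$. The nonlinear estimate in Theorem 3.1(b) is conditional, because the energy does not control the strains pointwise. Finally, the flutter growth rates tend to zero with increasing frequency, so it would be useful to determine how much material damping is needed to suppress this instability.

## Appendix A. Derivation of the estimate (9)

We work under the hypotheses of Theorem 3.3(b), so $S_\perp\ge S_\parallel>0$. We may assume $0<\vartheta<\pi/12$.

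**1) Estimate on two rays.** Split $\theta=\theta_++\theta_-$ according to the sign of the eigenvalues of $\mathbb I^{-1}\widetilde{\mathbb J}$. This splitting is orthogonal for both $\mathbb I$ and $\widetilde{\mathbb J}$. Put $z_+=(\theta_+,x,\xi)$ and $z_-=(\theta_-,0,0)$. Both lie in $\mathcal V$, since $\Gamma_\parallel$ does not involve $\theta$. We have

$$\pm\mathsf K(z_\pm,z_\pm)\ge C^{-1}\|z_\pm\|_{H^1}^2-C\|z_\pm\|^2 .$$

For $\sigma=|\sigma|e^{i\vartheta}$ with $|\sigma|$ large, it follows that

$$\begin{aligned}
\operatorname{Re}\big(e^{-i\vartheta}\mathsf P_\sigma(z_+,z_+)\big)&\ge\cos\vartheta\,\big(|\sigma|^2\mathsf M+\mathsf K\big)(z_+,z_+)\ge C^{-1}\|z_+\|_\sigma^2,\\
\operatorname{Im}\big(e^{-i\vartheta}\mathsf P_\sigma(z_-,z_-)\big)&=\sin\vartheta\,\big(|\sigma|^2\mathsf M-\mathsf K\big)(z_-,z_-)\ge C^{-1}\|z_-\|_\sigma^2 .
\end{aligned}$$

The cross terms come only from $\mathsf K$ and contain at most one derivative, so they are $O(|\sigma|^{-1})\|z\|_\sigma^2$. Testing with $z_+$ and $z_-$ separately gives

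$$\|z\|_\sigma\le C\sup_{z^*\ne0}\frac{|\mathsf P_\sigma(z,z^*)|}{\|z^*\|_\sigma},$$

and the same holds with the arguments of $\mathsf P_\sigma$ exchanged. Thus $\mathsf P_\sigma:\mathcal V\to\mathcal V'$ is invertible, and (9) holds on this ray. The ray $\arg\sigma=-\vartheta$ is treated in the same way.

**2) Growth between the rays.** Fix $\sigma_0$ with $\mathsf P_{\sigma_0}$ invertible, and write $\mathsf P_\sigma=\mathsf P_{\sigma_0}(\mathrm{Id}+\mathsf C_\sigma)$. The forms $\mathsf M,\mathsf G,\mathsf R$ map $\mathcal H$ boundedly into $\mathcal V'$, and the embedding $\mathcal V\subset\mathcal H$ is Hilbert–Schmidt. Hence $\mathsf C_\sigma$ is a quadratic polynomial in $\sigma$ with Hilbert–Schmidt coefficients. In particular, $\mathsf P_\sigma$ fails to be invertible only at eigenvalues.

By Carleman's inequalities [13, §XI.6], both $\det_2(\mathrm{Id}+\mathsf C_\sigma)$ and $\det_2(\mathrm{Id}+\mathsf C_\sigma)\,(\mathrm{Id}+\mathsf C_\sigma)^{-1}$ are bounded by $\exp\big(C(1+|\sigma|^4)\big)$. The determinant is thus a nonzero entire function of order at most four. Its modulus therefore exceeds $\exp(-|\sigma|^{9/2})$ on arbitrarily large circles [14, Ch. VIII]. On these circles $\|\mathsf P_\sigma^{-1}\|\le\exp(|\sigma|^5)$.

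**3) Conclusion.** If the eigenvalues in the sector form a bounded set, the functions

$$\sigma\mathsf P_\sigma^{-1}\mathsf M:\mathcal H\to\mathcal V,\qquad\sigma^2\mathsf P_\sigma^{-1}\mathsf M:\mathcal H\to\mathcal H$$

are analytic in the part of the sector outside a large disk. By step 1 they are bounded on the boundary of that region. Multiply them by $\exp(-\varepsilon\sigma^6)$, apply the maximum principle using the circles of step 2, and let $\varepsilon\to0$. Both functions are then bounded throughout the region, which is (9).

## Appendix B. Proof of Lemma 4.2

The function $\eta$ is not constant, so it suffices to work on a compact interval on which $\eta'\ne0$. For $X=2,4,8,\dots$ put $\Delta=(2X)^{-2/3}$ and

$$\Psi(x)=\Delta^{-1}\big(1-\langle x\rangle/\Delta\big)_+ .$$

The Fourier coefficients of $\Psi$ satisfy $0\le\hat\Psi(n)\le\hat\Psi(0)=1$ and $\sum_n\hat\Psi(n)=\Delta^{-1}$.

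Consider the measure on $\mathbb R^d/\mathbb Z^d$ that places mass $X^{-1}\Psi(N\eta)$ at $N\nu$, for each $X<N\le2X$. Only integers with $\langle N\eta\rangle\le N^{-2/3}$ contribute. Its Fourier coefficient of index $l\in\mathbb Z^d$ is

$$\sum_{n\in\mathbb Z}\hat\Psi(n)\,\frac1X\sum_{X<N\le2X}e^{2\pi iN(n\eta+l\cdot\nu)} .$$

The term with $(n,l)=(0,0)$ equals $1$. Every other term is bounded by

$$\hat\Psi(n)\min\Big\{1,\frac1{X\langle n\eta+l\cdot\nu\rangle}\Big\}.$$

Fix $l$. For $|n|\ge n_0(l)$, the function $n\eta+l\cdot\nu$ is monotone, with derivative comparable to $|n|$. The integral of the minimum over the interval is then $O(X^{-1}\log X)$, uniformly in $n$. These terms together have integral $O(X^{-1/3}\log X)$, which is summable over dyadic $X$. Their sum therefore tends to zero almost everywhere.

Each of the finitely many remaining terms with $(n,l)\ne(0,0)$ tends to zero unless $n\eta+l\cdot\nu$ is an integer. By analyticity and the hypothesis, this happens only on a countable set.

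Thus, for almost every argument, the measures converge weakly to Lebesgue measure on the torus. Every nonempty open set then has positive mass for all large $X$, which proves the lemma. ∎
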